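\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbf S^{k-1}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{\bf Jump and variational inequalities for singular Radon transforms and Calder\'on commutators along variable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{135mm}\small
{\bf ABSTRACT\ } We prove jump and variational inequalities on $L^p$, $1<p<\infty$, for singular Radon transforms and averages along variable submanifolds. The family of submanifolds may be any real analytic family, or any smooth family with the curvature property of Christ, Nagel, Stein and Wainger. For general non-convolution kernels we give a necessary and sufficient condition, which is a test on the constant function $1$. We deduce that Calder\'on commutators of all orders and Cauchy integrals along any such family, for instance along the lines of an analytic vector field in any dimension, are bounded and satisfy the jump inequality.
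\end{minipage}\end{center}

\section{Introduction}

The $q$-variation inequality for martingales, $q>2$, is due to L\'epingle \cite{Le}. Its endpoint form, the jump inequality, is due to Pisier and Xu \cite{PX} and Bourgain \cite{B1}. Both have been carried over to ergodic averages and singular integrals \cite{B1,JKRW,CJRW}, where they give almost everywhere convergence together with a count of the fluctuations.

For operators that integrate over submanifolds, the theory has been developed for translation invariant families; see \cite{JSW,MSZ} and the recent approach in \cite{LMWW}. For non-convolution singular integrals, the known results concern kernels that are functions. Mas and Tolsa \cite{MT} treated odd kernels on Lipschitz graphs. Chen, Ding, Hong and Xiao \cite{CDHX} proved the jump inequality for the first commutator of Calder\'on \cite{Ca}, and raised the problem of general singular integrals. Some condition is needed, since the truncations of $|t|^{-n+i}$ do not converge. Chen and Hong \cite{CH} obtained the $L^2$ estimate for standard kernels whose integrals over all annuli vanish; see also \cite{ZK}.

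This paper deals with operators that present both difficulties:
\begin{equation}\label{T}
T_\eps f(x)=\int_{\eps<|t|\le a}f(\gamma_t(x))K(x,t)\,dt .
\end{equation}
Here $(x,t)\mapsto\gamma_t(x)$ is a smooth map from a neighbourhood of $(x_0,0)\in\R^n\times\R^k$ to $\R^n$, with $\gamma_0(x)=x$. When $K$ is a Calder\'on--Zygmund kernel in $t$ times a smooth function, $L^p$ bounds were proved by Christ, Nagel, Stein and Wainger \cite{CNSW} under their curvature condition. Stein and Street \cite{SS} proved them for all real analytic $\gamma$, and extended Bourgain's maximal theorem for analytic vector fields \cite{B2}. A $T(1)$ theorem for the boundedness of singular Radon transforms is due to Greenblatt \cite{G}. We know of no jump or variational inequality in the generality of \cite{CNSW} or \cite{SS}, even for averages. We shall determine exactly when the jump inequality holds for \eqref{T}.

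\medskip
We first fix some notation. For a family of numbers $\{c_s\}$, let $N_\lambda(\{c_s\})$ be the supremum of all $N$ for which there are $s_1<s_1'\le s_2<\dots\le s_N<s_N'$ with $|c_{s_i'}-c_{s_i}|>\lambda$ for all $i$. Requiring $s_i'=s_{i+1}$ gives an equivalent notion \cite{JSW}. Let $V_q(\{c_s\})=\sup(\sum_i|c_{s_{i+1}}-c_{s_i}|^q)^{1/q}$, the supremum being over increasing sequences. The \emph{jump inequality} is
\begin{equation}\label{J}
\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(\{T_\eps f\}_{0<\eps\le a})}\big\|_{p}\le C_p\|f\|_{p}.
\end{equation}
If it holds for all $1<p<\infty$, then so does $\|V_q(\{T_\eps f\})\|_p\le C_{p,q}\|f\|_p$ for $q>2$ \cite[Lemma 2.1]{JSW}, and $T_\eps f$ converges almost everywhere. We therefore state only jump inequalities.

As in \cite{SS}, define vector fields $W(t)$ and $X_\alpha$ by
\[
W(t)(\gamma_t(x))=\partial_s|_{s=1}\gamma_{st}(x),\qquad W(t)\sim\sum_{|\alpha|\ge1}t^\alpha X_\alpha\quad\text{(Taylor series)}.
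\]
Given $m\ge1$, take the free Lie algebra on symbols $e_\alpha$ of weight $|\alpha|$, $1\le|\alpha|\le m$. Let $\mathfrak n$ be its quotient by all brackets of total weight greater than $m$. Fix a basis $e_1,\dots,e_\nu$ of $\mathfrak n$ which consists of iterated brackets and contains the $e_\alpha$. Let $d_l$ be the weight of $e_l$, and let $Y_l$ be the corresponding bracket of the $X_\alpha$. We say that $\gamma$ is of \emph{finite type} at $x_0$ if, for some $m$,
\begin{equation}\label{F}
[Y_i,Y_j]=\sum_lc_{ij}^l(x)Y_l,\qquad W(t)=\sum_lc_l(x,t)Y_l
\end{equation}
with smooth coefficients near $(x_0,0)$. This is the one-parameter setting of \cite{SS}. It includes the following two cases.
\begin{itemize}
\item The brackets of the $X_\alpha$ span $\R^n$ at $x_0$. This is a form of the curvature condition of \cite{CNSW}.
\item The map $\gamma$ is real analytic. Since the ring of convergent power series is Noetherian, the module generated by all brackets is generated by the $Y_l$ for large $m$. The field $W$ is then a combination of the $Y_l$ modulo every power of the ideal $(t)$, and Krull's intersection theorem gives \eqref{F}.
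\end{itemize}

Fix a ball $V$ centred at $x_0$ such that \eqref{F} holds near the closure of $5V$. Throughout, $a>0$ is small, depending only on $\gamma$ and $V$. Write $Y_l^r=r^{d_l}Y_l$. The control distance $\rho(x,y)\in[0,\infty]$ is the infimum of those $r$ for which $x$ is joined to $y$ in unit time by a path in $5V$ with velocity $\sum v_lY_l^r$, $|v_l|\le1$. The mean of $h$ at $x$ and scale $r$ is
\[
\langle h\rangle_{x,r}=\int_{|v|<1}h\big(\exp(v\cdot Y^r)x\big)\,dv .
\]
Put $t'=t/|t|$. A \emph{kernel} is a measurable function $K(x,t)$, continuous in $x$ and zero for $x\notin V$, such that
\begin{equation}\label{K}
|K(x,t)|\le\frac{\omega(t')}{|t|^k},\qquad
|K(x,t)-K(y,st)|\le\frac{\omega(t')}{|t|^k}\Big(\frac{\rho(x,y)}{|t|}+1-s\Big)^\eta\quad(\tfrac12\le s\le1)
\end{equation}
for some $0<\eta\le1$ and some $\omega\in L^{q_0}(\Sp)$, $q_0>1$. No angular smoothness is assumed. Let $T_{\eps,r}=T_\eps-T_r$, and let $*$ denote the transpose. Our two testing conditions, required for all $x\in3V$, $0<r\le a$, $0<\eps<r$ and $\lambda>0$, are
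\begin{gather}
\langle|T_{\eps,r}1|+|T_{\eps,r}^*1|\rangle_{x,r}\le C,\label{T1}\\
\big\langle\lambda\sqrt{N_\lambda(\{T_\eps1\}_{\eps\le r})}\big\rangle_{x,r}\le C.\label{T2}
\end{gather}

\begin{theorem}\label{main}
Let $\gamma$ be of finite type and let $K$ be a kernel.

{\rm(a)} The following are equivalent: {\rm(i)} the $T_\eps$ are uniformly bounded on $L^2$; {\rm(ii)} \eqref{T1} holds; {\rm(iii)} $f\mapsto\sup_\eps|T_\eps f|$ is bounded on $L^p$ for all $1<p<\infty$.

{\rm(b)} The following are equivalent: {\rm(i)} the $T_\eps$ are uniformly bounded on $L^2$ and \eqref{J} holds for $p=2$; {\rm(ii)} \eqref{T1} and \eqref{T2} hold; {\rm(iii)} \eqref{J} holds for all $1<p<\infty$.
\end{theorem}

The tests can be carried out for kernels that depend nonlinearly on a Lipschitz function.

\begin{theorem}\label{comm}
Let $\gamma$ be of finite type, let $b:\R^n\to\R^D$ be Lipschitz, and let $\psi$ be Lipschitz and supported in $V$. Let $F(\theta,z)$ be measurable on $\Sp\times\R^D$ and $C^2$ in $z$, with $\sup_{|z|\le R,\,|\alpha|\le2}|\partial_z^\alpha F(\cdot,z)|\in L^{q_0}(\Sp)$ for every $R$. Suppose that
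\begin{equation}\label{canc}
\int_{\Sp}F(\theta,\Lambda\theta)\,d\theta=0\quad\text{for every linear map }\Lambda:\R^k\to\R^D .
\end{equation}
Then \eqref{J} holds for all $1<p<\infty$ for the kernel
\[
K(x,t)=\frac{\psi(x)}{|t|^k}F\Big(t',\frac{b(\gamma_t(x))-b(x)}{|t|}\Big).
\]
\end{theorem}

If the moments of $\Omega$ of order $D$ vanish, the choice $F=\Omega(\theta)z_1\cdots z_D$ gives the Calder\'on commutator of order $D$ along $\gamma$. Even the boundedness of these operators appears to be new in this generality. The operator of \cite{CDHX} corresponds to $\gamma_t(x)=x-t$ and $D=1$. There $\Omega\in L(\log^+L)^2$ is allowed, whereas we need $\Omega\in L^{q_0}$.

\begin{theorem}\label{av}
Let $\gamma$ be of finite type and $\Omega\in L^{q_0}(\Sp)$. For all $1<p<\infty$ the jump inequality holds for the averages
\[
\mathcal A_rf(x)=1_V(x)\,r^{-k}\int_{|t|<r}f(\gamma_t(x))\Omega(t')\,dt,\qquad0<r\le a .
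\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\psi\not\equiv0$ be Lipschitz and supported in $V$.

{\rm(i)} Let $\gamma$ be of finite type and let $K(x,t)=\psi(x)K_0(t)$ be a kernel. Put $c_\eps=\int_{\eps<|t|\le a}K_0$. Then \eqref{J} holds for all $1<p<\infty$ if and only if $\sup_\lambda\lambda^2N_\lambda(\{c_\eps\})<\infty$.

{\rm(ii)} Let $v$ be a real analytic vector field near $x_0\in\R^n$, let $b$ be real and Lipschitz, and put $b_t(x)=b(x+tv(x))-b(x)$. For all $1<p<\infty$ and all integers $D\ge0$, the jump inequality holds for
\[
\psi(x)\int_{\eps<|t|\le a}f(x+tv(x))\frac{b_t(x)^D}{t^{D+1}}\,dt
\qquad\text{and}\qquad
\psi(x)\int_{\eps<|t|\le a}\frac{f(x+tv(x))}{t+ib_t(x)}\,dt .
\]
\end{corollary}

The proof has two main steps. Without curvature, the orbits of the $Y_l$ have varying dimension, and there is no evident martingale with which to compare $T_\eps$. We lift all the orbits, uniformly, to small perturbations of one compact nilmanifold. There we show that \eqref{T1} gives a decomposition
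\[
T_\eps f=\mu_\eps\,\E_{j(\eps)}f+G_\eps f .
\]
Here $\E_j$ is a dyadic conditional expectation, $\mu_\eps$ is a bounded function built from $T_\eps1$, and $G_\eps$ always satisfies the jump inequality.

Several ideas are borrowed. Lifting to free nilpotent groups comes from \cite{RS,CNSW}, and lifting singular foliations through exponential maps from \cite{AS}. The use of differential equations for rescaled frames follows \cite{NSW,TW,St}, and the use of high powers of $A^*A$ follows \cite{Ch1,CNSW}. The comparison with martingales on Christ's cubes is from \cite{JSW}, and the subtraction of paraproducts from \cite{DJ}.

Sections 2 and 3 contain the geometric and the martingale lemmas. Theorem \ref{main} is proved in Sections 4 and 5, and the remaining results in Sections 6 and 7. The letter $\tau$ denotes a positive exponent which may change from line to line. Implicit constants do not depend on base points, scales or truncations. We may assume $\omega\ge1$.

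\section{Some key lemmas}

We use the following formula repeatedly. Let $Y_l$ be any smooth fields with $[Y_i,Y_j]=\sum c_{ij}^lY_l$, and let $\varphi(s,z)$ satisfy $\partial_s\varphi=\sum v_l(s,z,\varphi)Y_l(\varphi)$. If $\partial_z\varphi=\sum y_lY_l(\varphi)$ at $s=0$, then this identity persists when the $y_l$ are continued by
\begin{equation}\label{ode}
\partial_sy_l+\sum_{i,j}v_ic_{ij}^ly_j-\sum_j(Y_jv_l)y_j=\partial_zv_l .
\end{equation}
Indeed, both sides of the identity then solve the linearized equation. The $Y_l$ need not be independent.

Let $G$ be the simply connected group with Lie algebra $\mathfrak n$, identified with $\R^\nu$ by exponential coordinates, and let $Z^0_l$ be the left invariant field given by $e_l$. The structure constants are rational, so $G$ has a cocompact lattice by Malcev's theorem. After dilating the lattice, the ball $\{|u|<3\}$ embeds in the compact left quotient $M$. The fields $Z_l^0$ and Lebesgue measure descend to $M$. Below, $O(a)$ means $O(a)$ in each $C^N$ norm, uniformly in $x$.

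\begin{lemma}\label{lift}
Let $x\in3V$ and $\Phi(u)=\Phi_x(u)=\exp(u\cdot Y^a)x$. There are vector fields $Z_l=Z_l^0+O(a)$ on $M$, and fields
\[
\widetilde W(t)=\sum_{|\alpha|\le m}t^\alpha Z_\alpha+\sum_{|\beta|=m+1}\sum_lt^\beta r_{\beta l}(u,t)Z_l,\qquad r_{\beta l}=O(a),\quad|t|\le2,
\]
with the following properties.

{\rm(i)} On $\{|u|<2\}$ we have $d\Phi(Z_l)=Y_l^a\circ\Phi$ and $d\Phi(\widetilde W(t))=W(at)\circ\Phi$.

{\rm(ii)} We have $[Z_i,Z_j]=\sum\tilde c_{ij}^lZ_l$, where the $\tilde c_{ij}^l$ are the structure constants of $\mathfrak n$ if $d_i+d_j\le m$, and are $O(a)$ otherwise.
\end{lemma}

\begin{proof}
If $d_i+d_j\le m$, the bracket relation of $\mathfrak n$ is an identity of the free Lie algebra, so we may use it in \eqref{F}. Otherwise the coefficient of $Y_l^a$ in $[Y_i^a,Y_j^a]$ is $a^{d_i+d_j-d_l}c_{ij}^l=O(a)$. Thus the structure functions of the $Y^a_l$ are those of the $Z_l^0$ up to $O(a)$.

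By \eqref{ode}, $\partial_{u_i}\Phi=\sum_ly_{il}(u)Y_l^a(\Phi)$ for $|u|<3$, with $y=y^0+O(a)$. Here $y^0$ is the invertible matrix defined by $\partial_{u_i}=\sum_ly_{il}^0Z_l^0$. The field $\widehat Z_\alpha=\sum_i(y^{-1})_{\alpha i}\partial_{u_i}$ is therefore $Z_\alpha^0+O(a)$ and is $\Phi$-related to $a^{|\alpha|}X_\alpha$.

Take $\chi\in C_0^\infty(|u|<3)$ with $\chi=1$ for $|u|\le2$. Put $Z_\alpha=Z_\alpha^0+\chi(\widehat Z_\alpha-Z_\alpha^0)$, and let $Z_l$ be the bracket of the $Z_\alpha$ corresponding to $e_l$. The $Z_l$ form a frame when $a$ is small, and (ii) follows. Brackets of $\Phi$-related fields are $\Phi$-related, which gives the first half of (i). Finally, Taylor's formula for the $c_l$ in \eqref{F} gives
\begin{equation}\label{Wexp}
W(t)=\sum_{|\alpha|\le m}t^\alpha X_\alpha+\sum_{|\beta|=m+1}\sum_lt^\beta c_{\beta l}(x,t)Y_l ,
\end{equation}
and we take $r_{\beta l}=a^{m+1-d_l}\chi(u)c_{\beta l}(\Phi(u),at)$.
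\end{proof}

Define diffeomorphisms $\sigma_t$ of $M$ by $\sigma_0=\mathrm{id}$ and $\partial_s\sigma_{st}=s^{-1}\widetilde W(st)\circ\sigma_{st}$. Their Jacobians are smooth and equal to $1+O(|t|)$. By (i),
\begin{equation}\label{inter}
\Phi(\sigma_tu)=\gamma_{at}(\Phi(u)),\qquad\Phi(\exp(v\cdot Z^\delta)u)=\exp(v\cdot Y^{a\delta})\Phi(u),
\end{equation}
as long as the paths involved stay in $\{|u|<2\}$. Here $Z_l^\delta=\delta^{d_l}Z_l$. Note that for $0<\delta\le1$, property (ii) and the form of $\widetilde W$ are preserved, with uniform bounds, when $Z_l$ and $\widetilde W(t)$ are replaced by $Z_l^\delta$ and $\widetilde W(\delta t)$.

On $M$, we let $\rho$ denote the control metric of the $Z_l$, and $B(u,\delta)$ its balls. This metric is bounded and dominates a multiple of the Riemannian distance. Directly from the definition,
\begin{equation}\label{path}
\text{a unit time path with velocity $\textstyle\sum y_lZ_l^\delta$, $|y|\lesssim\kappa\le1$, has $\rho$-diameter $\lesssim\delta\kappa^{1/m}$.}
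\end{equation}

\begin{lemma}\label{geo}
Let $d_*=\sum d_l$. There are $c,c'\in(0,1)$ such that the following holds for $u\in M$ and $0<\delta\le1$.

{\rm(i)} The map $\Psi(v)=\exp(v\cdot Z^\delta)u$ is injective on $\{|v|<c\}$, with Jacobian $\simeq\delta^{d_*}$, and its image lies between $B(u,c'\delta)$ and $B(u,\delta)$. In particular $|B(u,\delta)|\simeq\delta^{d_*}$.

{\rm(ii)} If $|t|\le\delta$ and $\rho(u,u')\le\delta$, then $\rho(u,\sigma_tu)\lesssim\delta$ and $\rho(\sigma_t^{\pm1}u,\sigma_t^{\pm1}u')\lesssim\delta(\rho(u,u')/\delta)^{1/m}$.
\end{lemma}

\begin{proof}
The map $z\mapsto\exp(z\cdot Z)u$ is a diffeomorphism with Jacobian $\simeq1$ on a ball of fixed radius. Substituting $z_l=\delta^{d_l}v_l$ gives the first two assertions of (i). The image clearly lies in $B(u,\delta)$. By \eqref{ode}, $\partial_{v_i}\Psi=Z_i^\delta+\sum_lO(|v|)Z_l^\delta$. So a path from $u$ with velocity $\sum y_lZ_l^{c'\delta}$, $|y_l|\le1$, pulls back under $\Psi$ to a path of speed $O(c')$. For small $c'$ this path stays in $\{|v|<c\}$.

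The first bound in (ii) follows from the form of $\widetilde W$. For the second, join $u$ to $u'$ by a path with velocity $\sum y_lZ_l^\delta$ and $|y|\lesssim\rho(u,u')/\delta$. By \eqref{ode} and Gronwall's inequality, its image under $\sigma_t^{\pm1}$ is a path of the same kind. Now apply \eqref{path}.
\end{proof}

Christ's construction \cite{Ch2}, with generations relabelled, now gives nested partitions $\cD_j$, $j\ge0$, of $M$ up to null sets, with $\cD_0=\{M\}$. Each $Q\in\cD_j$ has diameter $\lesssim2^{-j}$ and measure $\simeq2^{-jd_*}$, and
\begin{equation}\label{small}
|\{u\in Q:\rho(u,M\setminus Q)\le\kappa2^{-j}\}|\lesssim\kappa^\tau|Q| .
\end{equation}
Let $\E_j$ be the conditional expectation for $\cD_j$. Put $\D_j=\E_j-\E_{j-1}$, with $\E_j=0$ for $j<0$. Write $h_Q$ for the mean of $h$ on $Q$. For $Q\in\cD_j$, let $Q^*$ be the union of the cubes of $\cD_j$ within distance $C2^{-j}$ of $Q$, where $C$ is a sufficiently large constant. Then
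\begin{equation}\label{bd}
\sum_{P\in\cD_i}|P|\sup_{P^*}|h-h_P|^2\lesssim2^{-\tau(i-l)}\|h\|_2^2\qquad\text{if }h=\E_lh,\ 0\le l\le i .
\end{equation}
Indeed, a cube $P\subset Q\in\cD_l$ contributes only if it lies within $O(2^{-i})$ of $M\setminus Q$, and the supremum is at most $2\sup_{Q^*}|h|$.

The next lemma replaces the Fourier decay used for convolution operators.

\begin{lemma}\label{smooth}
Let $\delta=2^{-j}\le1$, let $I\subset[0,1]$ be an interval, and for $\theta\in\Sp$ let
\[
A_\theta f(u)=\int_If(\sigma_{\delta s\theta}u)h_\theta(u,s)\,ds ,
\]
where $|h_\theta|\lesssim1$ and $|h_\theta(u,s)-h_\theta(u',s')|\lesssim(\rho(u,u')/\delta+|s-s'|)^\eta$. If $N\ge0$ and $\E_{j+N}f=0$, then
\[
\int_{\Sp}\big(\|A_\theta f\|_2^2+\|A_\theta^*f\|_2^2\big)\,\omega(\theta)\,d\theta\lesssim2^{-\tau N}\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Since $\|A_\theta\|_{2\to2}\lesssim1$, we may assume that $N$ is large and, by H\"older's inequality, that $\omega=1$. We may also take $h_\theta$ real. Let $H$ be either $\int A_\theta^*A_\theta\,d\theta$ or $\int A_\theta A_\theta^*\,d\theta$. For an integer $\ell$ to be chosen,
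\[
H^\ell f(u)=\int_{(\Sp)^\ell}\int_{I^{2\ell}}f(\Gamma(s,\theta,u))\,h(s,\theta,u)\,ds\,d\theta .
\]
Here $\Gamma$ is a composition of $\ell$ blocks $\sigma_{\delta s_{2i}\theta_i}^{\pm1}\circ\sigma_{\delta s_{2i-1}\theta_i}^{\mp1}$, the sign depending on the choice of $H$. The amplitude $h$ is a product of Jacobians and of values of the $h_{\theta_i}$ at the intermediate points.

The map $\Gamma$ is defined for $(s,\theta)$ in the convex set $U=[0,2]^{2\ell}\times\{|\theta_i|\le1\}^\ell$. Write $\partial_{s_i}\Gamma=\sum_ly_{il}Z_l^\delta(\Gamma)$. Applying \eqref{ode} to each factor gives $y=y^0+O(a)$ on $U$, uniformly in $u$ and $\delta$, where $y^0(s,\theta)$ is the same matrix computed in $G$. In $G$ the maps $\sigma_t$ are right multiplications by polynomials $g(t)$, determined by
\[
g(0)=e,\qquad g(st)^{-1}\partial_sg(st)=s^{-1}W^0(st),\qquad W^0(t)=\sum_{|\alpha|\le m}t^\alpha e_\alpha .
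\]
In particular $y^0$ is a polynomial.

\emph{Step 1: for some $\ell$, a $\nu\times\nu$ minor $J^0$ of $y^0$ is not identically zero.} For this purpose $s$ and $\theta$ may take arbitrary values. Let $G_0$ be the group generated by all $g(t)$, and let $\mathfrak v$ be the span of the vectors $\Ad(g_0)W^0(t)$, $g_0\in G_0$, $t\in\R^k$. The space $\mathfrak v$ contains each $e_\alpha$. It is invariant under $\Ad g(t)$, hence by differentiation under $\operatorname{ad}W^0(t)$, and hence under each $\operatorname{ad}e_\alpha$. So $\mathfrak v=\mathfrak n$, and $\mathfrak n$ has a basis of vectors $\Ad(g_i)W^0(t_i)$, $1\le i\le\nu$.

Every $g(t)^{\pm1}$ is the value of a block, with one of its two $s$-variables equal to zero. A block with both $s$-variables equal to $1$ and direction $t_i$ is the identity. If the blocks after it have product $g_0$, then one of its two $s$-derivatives gives the row $\Ad(g_0^{-1})W^0(t_i)$ or $\Ad(g_0^{-1}g(t_i))W^0(t_i)$ of $y^0$, according to the sign. Building the word from its end, we can prescribe $g_0\in G_0$ separately for each of $\nu$ such blocks. All the basis vectors then occur as rows. This proves Step 1, with $\ell$ and $J^0$ depending only on $\mathfrak n$.

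\emph{Step 2: sublevel sets.} Let $J$ be the corresponding minor of $y$, and let $d=\deg J^0$. For some direction $\xi$, $\partial_\xi^dJ^0$ is a nonzero constant. If $a$ is small, then $|\partial_\xi^dJ|\gtrsim1$ on $U$. The one-dimensional sublevel set estimate, on lines parallel to $\xi$, gives $|\{(s,\theta)\in U:|J|\le2\kappa\}|\lesssim\kappa^\tau$. Replacing $(s_{2i-1},s_{2i},\theta_i)$ by $(s_{2i-1}/r,s_{2i}/r,r\theta_i)$, with $\frac12\le r\le1$, does not change $\Gamma$ and does not increase $|J|$. So the same bound holds on $[0,1]^{2\ell}\times(\Sp)^\ell$, uniformly in $u$.

\emph{Step 3: integration by parts.} The $s$-derivatives of the intermediate points also have bounded coefficients in the frame $Z^\delta$. By \eqref{path}, $h$ is uniformly H\"older in $s$. Truncating and mollifying $h1_{I^{2\ell}}$ at scale $\kappa$ gives a bounded function $\tilde h$, compactly supported in $s\in(0,1)^{2\ell}$, with $|\nabla_s\tilde h|\lesssim\kappa^{-1}$ and $\int|h1_{I^{2\ell}}-\tilde h|\,ds\lesssim\kappa^\tau$. Let $\chi_0$ be smooth, zero on $[-1,1]$ and one outside $[-2,2]$. Let $H_1$ be the operator with amplitude $\chi_0(J/\kappa)\tilde h$.

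The operator $H^\ell-H_1$ has norm $\lesssim\kappa^\tau$ on $L^\infty$ and $\lesssim1$ on $L^1$, and hence norm $\lesssim\kappa^{\tau/2}$ on $L^2$. Where $|J|\ge\kappa$, Cramer's rule gives $Z_l^\delta(\Gamma)=\sum_iz_{li}\partial_{s_i}\Gamma$ with $|z|\lesssim\kappa^{-1}$ and $|\nabla_sz|\lesssim\kappa^{-2}$. Integration by parts in $s$ yields $\|H_1Z_l^\delta\|_{2\to2}\lesssim\kappa^{-2}$. By duality, $\|Z_l^\delta H_1^*\|_{2\to2}\lesssim\kappa^{-2}$.

By Lemma \ref{geo}(i), with $\delta'=C2^{-N}\delta$, any function $\phi$ satisfies
\[
|\phi(u)-\E_{j+N}\phi(u)|\lesssim\int_{|v|<c}|\phi(u)-\phi(\exp(v\cdot Z^{\delta'})u)|\,dv .
\]
Hence $\|\phi-\E_{j+N}\phi\|_2\lesssim2^{-N}\sum_l\|Z_l^\delta\phi\|_2$. As $H$ is self-adjoint, we obtain
\[
\|(1-\E_{j+N})H^\ell\|_{2\to2}\lesssim2^{-N}\kappa^{-2}+\kappa^{\tau/2}.
\]
Take $\kappa=2^{-N/4}$. Since $H\ge0$, for $\|f\|_2=1$ and $\E_{j+N}f=0$ the spectral theorem gives $\langle Hf,f\rangle^\ell\le\langle H^\ell f,f\rangle\lesssim2^{-\tau N}$.
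\end{proof}

\section{Some more lemmas for Theorem \ref{main}}

In this section we work on $M$, with $1<p<\infty$. For a family of functions $G=\{G_s\}$ put
\[
[G]_p=\big\|\sup_s|G_s|\big\|_p+\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(G)}\big\|_p .
\]
A family depending on $f$ is \emph{controlled} if $[G]_p\lesssim\|f\|_p$. Since $N_\lambda(\sum G^i)\le\sum N_{\lambda_i}(G^i)$ when $\lambda=\sum\lambda_i$, taking $\lambda_i$ proportional to $[G^i]_p^{1/2}$ gives
\begin{equation}\label{sum}
\Big[\sum_iG^i\Big]_p\lesssim\Big(\sum_i[G^i]_p^{1/2}\Big)^2 .
\end{equation}
Also $\lambda\sqrt{N_\lambda}\le V_2\le V_1$. We use the following classical facts about martingales.
\begin{itemize}
\item The family $\{\E_jf\}_j$ is controlled (Doob's inequality and \cite{PX,B1}).
\item $\|(\D_jf)_j\|_{L^p(\ell^2)}\simeq\|f\|_p$, and $(g_j)\mapsto(\E_jg_j)$ is bounded on $L^p(\ell^2)$ (Burkholder, Stein).
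\item $\Pi_\beta f=\sum_{j\ge1}\D_j\beta\,\E_{j-1}f$ has norm $\lesssim\|\beta\|_{BMO}$ on $L^p$, where $BMO$ is the dyadic space.
\end{itemize}

Call a sequence of operators $(A_j)_{j\ge0}$ \emph{admissible} if
\begin{itemize}
\item[(A1)] the $A_j$ are uniformly bounded on $L^1$ and $L^\infty$, and $A_jf$ vanishes at distance greater than $C2^{-j}$ from the support of $f$;
\item[(A2)] $\|A_j(1-\E_{j+N})\|_{2\to2}+\|(1-\E_{j+N})A_j\|_{2\to2}\lesssim2^{-\tau N}$ for $N\ge0$.
\end{itemize}
Transposes of admissible sequences are admissible. By Lemmas \ref{geo} and \ref{smooth}, the operators $\int\Omega(\theta)A_\theta\,d\theta$, with $|\Omega|\lesssim\omega$ and $A_\theta$ as in Lemma \ref{smooth}, are admissible.

\begin{lemma}\label{adm}
Let $(A_j)$ be admissible.

{\rm(i)} The map $(g_j)\mapsto(A_jg_j)$ is bounded on $L^p(\ell^2)$.

{\rm(ii)} If $A_j1=0$, then $\|A_j\D_{j+N}\|_{2\to2}\lesssim2^{-\tau|N|}$ for $N\in\mathbb Z$, and $\|(A_jf)_j\|_{L^p(\ell^2)}\lesssim\|f\|_p$.

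{\rm(iii)} If $A_j1=A_j^*1=0$, then $\{\sum_{j\le J}A_jf\}_J$ is controlled.
\end{lemma}

\begin{proof}
(i) Write $A_j=\sum_{N\ge0}A_j^N$, where $A_j^0=\E_jA_j\E_j$ and, for $N\ge1$,
\[
A_j^N=\E_{j+N}A_j\E_{j+N}-\E_{j+N-1}A_j\E_{j+N-1}.
\]
The map $(g_j)\mapsto(A_j^Ng_j)$ has norm $\lesssim2^{-\tau N}$ on $L^2(\ell^2)$. We claim that it has weak type $(1,1)$ with constant $\lesssim N+1$. Apply the dyadic Calder\'on--Zygmund decomposition to $(g_j)$, and consider a bad piece $(h_j)$, supported in $Q\in\cD_i$ with mean zero. Then $A_j^Nh_j$ is zero if $j+N\le i$ and is supported in $Q^*$ if $j\ge i$. There are at most $N$ other indices, and each contributes $\lesssim\|(h_j)\|_{L^1(\ell^2)}$ in $L^1$. This proves the claim. Interpolation and summation in $N$ give (i) for $p\le2$, and duality gives the rest.

(ii) For $N>0$ the first bound follows from (A2). For $N\le0$ and $h=\D_{j+N}f$, (A1) and $A_j1=0$ give $|A_jh|\lesssim\sup_{P^*}|h-h_P|$ on each $P\in\cD_j$, and \eqref{bd} applies. Interpolating with (i), we see that $(g_j)\mapsto(A_j\D_{j+N}g_j)$ has norm $\lesssim2^{-\tau|N|}$ on $L^p(\ell^2)$. Take $g_j=\D_{j+N}f$ and sum in $N$.

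(iii) Applying the same argument on both sides gives
\[
\|(\D_{j+N'}A_j\D_{j+N}f)_j\|_{L^p(\ell^2)}\lesssim2^{-\tau(|N|+|N'|)}\|f\|_p .
\]
For fixed $N,N'$ these functions are martingale differences. Their partial sums thus obey the same bound in $[\,\cdot\,]_p$, and \eqref{sum} finishes the proof.
\end{proof}

The next lemma handles the short variation.

\begin{lemma}\label{short}
Let $(A_{j,s})_j$ be admissible, uniformly for $\frac12\le s\le1$, with $A_{j,s}1=0$. Suppose that
\[
|A_{j,s'}f-A_{j,s}f|\lesssim\int_s^{s'}B_{j,z}|f|\,dz\qquad(s<s'),
\]
where the $B_{j,z}$ are positive operators, uniformly bounded on $L^2$, and $B_j=\int_{1/2}^1B_{j,z}\,dz$ is admissible. Then the family $\{A_{j,s}f\}$, $j\ge0$, $\frac12<s\le1$, ordered by $2^{-j}s$, is controlled.
\end{lemma}

\begin{proof}
Let $v_j(g)=|A_{j,1}g|+V_2(\{A_{j,s}g\}_s)$. The supremum and the $2$-variation of the whole family are $\lesssim(\sum_jv_j(f)^2)^{1/2}$. Since $v_j(g)\lesssim|A_{j,1}g|+B_j|g|$, Lemma \ref{adm}(i) shows that $(g_j)\mapsto(v_j(\D_{j+N}g_j))$ is bounded on $L^p(\ell^2)$, uniformly in $N$.

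Cut $[\frac12,1]$ into $R$ equal intervals $I_i$ with endpoints $s_i$. Then
\[
v_j(g)^2\lesssim\sum_i|A_{j,s_i}g|^2+\sum_i\Big(\int_{I_i}B_{j,z}|g|\,dz\Big)^2 .
\]
If $g=\D_{j+N}g$, the integral of the right side is $\lesssim(R2^{-\tau|N|}+R^{-1})\|g\|_2^2$. Taking $R\simeq2^{\tau|N|/2}$ gives exponential decay in $|N|$ on $L^2(\ell^2)$. As $v_j(g)$ is a norm of a linear function of $g$, we may interpolate and sum in $N$ as before.
\end{proof}

\begin{lemma}\label{para}
If $\|\beta\|_{BMO}\lesssim1$, then the partial sums of $\sum_{j\ge1}\D_j\beta\,\E_{j-1}f$ and of $\sum_{j\ge1}\E_{j-1}(f\,\D_j\beta)$ are controlled.
\end{lemma}

\begin{proof}
The first family is $\{\E_J\Pi_\beta f\}_J$. For the second, $\sum_j|\E_{j-1}(f\,\D_j\beta)|=\Pi_{\tilde\beta}^*f$, where $\tilde\beta=\sum_jz_j\D_j\beta$ for suitable unimodular functions $z_j=\E_{j-1}z_j$. The $BMO$ norms of $\beta$ and $\tilde\beta$, defined with exponent $2$, are equal.
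\end{proof}

Define $j(\eps)$ to be the integer $j$ with $2^{-j-1}<\eps\le2^{-j}$.

\begin{lemma}\label{prod}
Let $\{\mu_\eps\}$ be a family of functions, indexed by a finite subset of $(0,1]$, such that
\begin{itemize}
\item[\rm(i)] $|\mu_\eps|\lesssim1$, and $V_1(\{\mu_\eps\}_{j(\eps)=j})\lesssim1$ for each $j$;
\item[\rm(ii)] $|\mu_\eps-\E_{j(\eps)+N}\mu_\eps|\lesssim2^{-\tau N}$ for $N\ge0$;
\item[\rm(iii)] $\int_Q\lambda\sqrt{N_\lambda(\{\mu_\eps\}_{\eps\le2^{-i}})}\lesssim|Q|$ for all $i\ge0$, $Q\in\cD_i$ and $\lambda>0$.
\end{itemize}
Then $\{\mu_\eps\E_{j(\eps)}f\}$ is controlled.
\end{lemma}

\begin{proof}
We may assume $|\mu_\eps|\le1$. We first improve (iii) to
\begin{equation}\label{JN}
\int_Q\big(\lambda^2N_\lambda(\{\mu_\eps\}_{\eps\le2^{-i}})\big)^p\lesssim|Q|,\qquad Q\in\cD_i .
\end{equation}
Only $\lambda\le2$ matters. Choose $1\le N\lesssim1/\lambda$ so that $\tilde\mu_\eps=\E_{j(\eps)+N}\mu_\eps$ is within $\lambda/16$ of $\mu_\eps$. On $Q$, let $\eps_0$ be the largest index not exceeding $2^{-i}$. Let $\eps_{r+1}$ be the largest $\eps<\eps_r$ with $|\tilde\mu_\eps-\tilde\mu_{\eps_r}|>\lambda/4$, and let $\eps_R$ be the last index so defined. Every $\lambda$-jump of $\mu$ forces a new stop, so $N_\lambda\le R$. Conversely, consecutive stops give $\lambda/8$-jumps of $\mu$.

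The set $\{\eps_r=\eps\}$ is a union of cubes $P\in\cD_{i'}$, where $i'=j(\eps)+N$. By (i), the number of later stops larger than $2^{-i'}$ is $\lesssim N/\lambda\lesssim\lambda^{-2}$. By (iii) and Chebyshev's inequality, the number of remaining stops is $\lesssim\lambda^{-2}$ on at least half of $P$. Hence $|\{R\ge r+C\lambda^{-2}\}|\le\frac12|\{R\ge r\}|$, and \eqref{JN} follows.

Now fix $\lambda$ and let $f^\star=\sup_j|\E_jf|$. For $l\ge0$ let $i_l$ be the first $j$ with $|\E_jf|>2^{l-1}\lambda$. It is finite on $O_l=\{f^\star>2^{l-1}\lambda\}$. The product $\mu_\eps\E_{j(\eps)}f$ has no $\lambda$-jump within the range $j(\eps)<i_0$. A $\lambda$-jump within the range $i_l\le j(\eps)<i_{l+1}$ gives either a $\lambda/2$-jump of $\E_jf$ or a $2^{-l-1}$-jump of $\mu$. At most one jump crosses each $i_l$. Therefore
\[
\lambda^2N_\lambda(\{\mu_\eps\E_{j(\eps)}f\})\le\lambda^2N_{\lambda/2}(\{\E_jf\})+\sum_{l\ge0}(2^l\lambda)^2h_l ,
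\]
where $h_l=4^{-l}1_{O_l}\big(1+N_{2^{-l-1}}(\{\mu_\eps\}_{j(\eps)\ge i_l})\big)$. The set $\{i_l=i\}$ is a union of cubes of $\cD_i$, so \eqref{JN} gives $\int h_l^p\lesssim|O_l|$. Since $\sum_l2^l\lambda1_{O_l}\lesssim f^\star$, the last sum is
\[
\lesssim f^\star\Big(\sum_l(2^l\lambda h_l)^p\Big)^{1/p}.
\]
Both factors have $L^p$ norm $\lesssim\|f^\star\|_p\lesssim\|f\|_p$. This proves the jump bound, and the maximal bound is immediate.
\end{proof}

\section{Proof of Theorem \ref{main} (I)}

In this section we show that the testing conditions are sufficient. We begin on $M$.

\begin{lemma}\label{model}
Let $j_0\ge1$. Let $K(u,t)$ satisfy \eqref{K} on $M$ for $|t|\le2^{-j_0}$ and vanish for larger $|t|$, and put $T_\eps f=\int_{|t|>\eps}(f\circ\sigma_t)K(\cdot,t)\,dt$. Suppose that
\begin{equation}\label{M1}
\int_Q\big(|T_{\eps,2^{-i}}1|+|T^*_{\eps,2^{-i}}1|\big)\lesssim|Q|\qquad(Q\in\cD_i,\ \eps<2^{-i}).
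\end{equation}
Then $\|\sup_\eps|T_\eps f|\|_p\lesssim\|f\|_p$. If in addition
\begin{equation}\label{M2}
\int_Q\lambda\sqrt{N_\lambda(\{T_\eps1\}_{\eps\le2^{-i}})}\lesssim|Q|\qquad(Q\in\cD_i,\ \lambda>0),
\end{equation}
then $\{T_\eps f\}$ is controlled.
\end{lemma}

\begin{proof}
By continuity in $\eps$ and monotone convergence, we may restrict $\eps$ to a finite set, on which $j(\eps)\le J_0$, say. All scales below are at most $J_0$. Put
\[
A_j=T_{2^{-j-1},2^{-j}},\qquad S_J=\sum_{j\le J}A_j,\qquad S^J=\sum_{J<j\le J_0}A_j,\qquad\beta=S_{J_0}1,\qquad\beta'=S_{J_0}^*1 .
\]
In polar coordinates $A_j$ has the form $\int\omega(\theta)A_\theta\,d\theta$, so $(A_j)$ is admissible.

By \eqref{K} and Lemma \ref{geo}(ii), the functions $A_j1$ and $A_j^*1$ change by $\lesssim(2^j\rho(u,u'))^\tau$ between $u$ and $u'$. Summing over $j\le J$ gives
\begin{equation}\label{hol}
|(1-\E_{J+N})S_J1|+|(1-\E_{J+N})S_J^*1|\lesssim2^{-\tau N},\qquad N\ge0 .
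\end{equation}
By \eqref{M1}, $\E_J|S^J1|+\E_J|(S^J)^*1|\lesssim1$. Hence $\beta$ and $\beta'$ have $BMO$ norm $\lesssim1$.

If $Q\in\cD_J$ and $j>J$, then \eqref{small} gives $\|A_j1_Q-1_QA_j1\|_1\lesssim2^{-\tau(j-J)}|Q|$. Thus $\|S^J1_Q\|_1\lesssim|Q|$. As $S^J1_Q$ is supported in $Q^*$, the sequence $(\E_JS^J\E_J)_J$ is admissible. Together with \eqref{hol}, this shows that the operators
\[
C_Jf=\big((1-\E_J)S_J1\big)\E_Jf+\E_J\big(f\,(1-\E_J)S_J^*1\big)-\E_JS^J\E_Jf
\]
are admissible. They are chosen so that
\[
C_J1=S_J1-\E_J\beta,\qquad C_J^*1=S_J^*1-\E_J\beta' .
\]
For $j\ge1$ define
\[
R_jf=A_jf-(C_j-C_{j-1})f-\D_j\beta\,\E_{j-1}f-\E_{j-1}(f\,\D_j\beta').
\]
Then $(R_j)$ is admissible and $R_j1=R_j^*1=0$. Sum over $1\le j\le J$, noting that $A_0=0$ and that $C_0$ is bounded on $L^p$. Lemmas \ref{adm}(iii) and \ref{para} show that $\{S_Jf-C_Jf\}_J$ is controlled. By Lemma \ref{adm}(ii), so is $\{C_Jf-(C_J1)\E_Jf\}_J$. Therefore
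\begin{equation}\label{long}
\{S_Jf-(S_J1-\E_J\beta)\E_Jf\}_J\quad\text{is controlled.}
\end{equation}

For $\frac12\le s\le1$ let $T^{j,s}=T_{2^{-j-1},2^{-j}s}$ and $A_{j,s}=T^{j,s}-(T^{j,s}1)\E_j$. Lemma \ref{short} applies to these operators, with
\[
B_{j,z}g=\int_{\Sp}(g\circ\sigma_{2^{-j}z\theta})\,\omega(\theta)\,d\theta+\E_jg .
\]
Since $T_{2^{-j}s}=S_j-T^{j,s}$, we conclude from \eqref{long} that
\begin{equation}\label{struct}
\{T_\eps f-\mu_\eps\E_{j(\eps)}f\}_\eps\quad\text{is controlled, where}\quad\mu_\eps=T_\eps1-\E_{j(\eps)}\beta .
\end{equation}
For $\eps=2^{-j}s$, $\frac12<s\le1$, we have $\mu_\eps=(1-\E_j)S_j1-\E_jS^j1-T^{j,s}1$. So $\mu$ satisfies (i) and (ii) of Lemma \ref{prod}. In particular $\mu$ is bounded, and the maximal estimate follows. If \eqref{M2} holds, then (iii) of that lemma follows from it and from the martingale jump inequality for $(\beta-\beta_Q)1_Q$. Lemma \ref{prod} and \eqref{struct} finish the proof.
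\end{proof}

We now return to $\R^n$. Let $0\le\zeta\le1$ be smooth, equal to one for $|u|\le\frac12$ and supported in $|u|<1$. Fix $j_0$ so large that the paths of size $O(2^{-j_0})$ used below, starting near the support of $\zeta$, stay in $\{|u|<2\}$. The range $|t|>2^{-j_0}a$ contributes to $T_\eps f$ a family whose $1$-variation is bounded in $L^p$ by Minkowski's inequality. We discard it.

For $x\in2V$ and $\Phi=\Phi_x$, put
\begin{equation}\label{Kt}
\widetilde K(u,t)=\zeta(u)a^kK(\Phi(u),at),\qquad|t|\le2^{-j_0},
\end{equation}
and let $\widetilde T_\eps$ be the associated operators on $M$. By Lemma \ref{lift}(i), $\rho(\Phi(u),\Phi(u'))\le a\rho(u,u')$ if $u\in\operatorname{supp}\zeta$ and $\rho(u,u')\le2^{-j_0}$. So $\widetilde K$ satisfies \eqref{K}, up to a constant. By \eqref{inter}, for $r\le2^{-j_0}$,
\[
\widetilde T_{\eps,r}(f\circ\Phi)=\zeta\cdot(T_{a\eps,ar}f)\circ\Phi,\qquad
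\widetilde T^*_{\eps,r}1=\zeta\cdot(T^*_{a\eps,ar}1)\circ\Phi+O(1).
\]
In the second identity we used that the Jacobians are $1+O(|t|)$ and that $\zeta\circ\sigma_t^{-1}=\zeta+O(|t|)$.

Let $Q\in\cD_i$, $i\ge j_0$, contain a point $u$ of the support of $\zeta$. By Lemma \ref{geo}(i) and \eqref{inter}, with $\delta=C2^{-i}\le1$,
\[
\frac1{|Q|}\int_Qh\circ\Phi\lesssim\langle h\rangle_{\Phi(u),a\delta}\qquad(h\ge0).
\]
Changing the outer radius from $a2^{-i}$ to $a\delta$ changes $T1$ and $T^*1$ by $O(1)$. Thus \eqref{T1} implies \eqref{M1}, and \eqref{T2} implies \eqref{M2}. Cubes with $i<j_0$ are handled by subdivision.

Let $\mathcal Nf$ denote $\sup_\eps|T_\eps f|$ in case (a), and $\lambda\sqrt{N_\lambda(\{T_\eps f\})}$, with $\lambda$ fixed, in case (b). Lemma \ref{model}, applied to $1_{\{|u|<2\}}f\circ\Phi_x$, gives
\[
\int_{|u|<1/2}\mathcal Nf(\Phi_x(u))^p\,du\lesssim\int_{|u|<2}|f(\Phi_x(u))|^p\,du ,
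\]
uniformly in $x$ and $\lambda$. For each $u$, the map $x\mapsto\Phi_x(u)$ is a diffeomorphism on $2V$ with Jacobian $\simeq1$, and its image contains $V$. Integrating over $x\in2V$ gives $\|\mathcal Nf\|_p\lesssim\|f\|_p$. This proves (ii)$\Rightarrow$(iii) in both parts. \qed

\section{Proof of Theorem \ref{main} (II)}

In (a), the implication (iii)$\Rightarrow$(i) is trivial. In (b) it follows by interpolation, because \eqref{J} and $T_a=0$ give uniform weak type $(p,p)$ bounds. It remains to prove (i)$\Rightarrow$(ii). Control balls may have Lebesgue measure zero, so we cannot test on their indicators. We construct a substitute.

Fix $r\le a$ and a real $\phi\in C_0^\infty(3V)$. Let $\chi\in C_0^\infty(|u|<2)$ be real and equal to one for $|u|\le1$. Now write $\Phi_x(u)=\exp(u\cdot Y^r)x$, and define $w\ge0$ by
\begin{equation}\label{w}
\int g\,w^2=\iint g(\Phi_x(u))\chi(u)^2\phi(x)^2\,du\,dx\qquad\text{for all continuous }g .
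\end{equation}
Changing variables in $x$ shows that $w$ is the $L^2(du)$ norm of a smooth function. So $w$ is Lipschitz, with compact support, and $\|w\|_2\simeq\|\phi\|_2$. We claim that
\begin{equation}\label{grad}
\|Y_l^rw\|_2\lesssim\|\phi\|_2 .
\end{equation}
By Lemma \ref{lift}, with $r$ in place of $a$, we have $(Y_l^rg)\circ\Phi_x=Z_l(g\circ\Phi_x)$ for smooth $g$. Insert $Y_l^rg$ in \eqref{w} and integrate by parts in $u$. One factor $\chi$ survives, so the Cauchy--Schwarz inequality gives $|\int(Y_l^rg)w^2|\lesssim\|gw\|_2\|\phi\|_2$. Integrating by parts in $\R^n$, we get $|\int gw\,Y_l^rw|\lesssim\|gw\|_2\|\phi\|_2$. The functions $gw$ are dense in $L^2(\{w>0\})$, and $\nabla w=0$ almost everywhere on $\{w=0\}$. This proves \eqref{grad}.

For Lipschitz $g$ supported in $4V$, put $\|g\|_{(r)}^2=\|g\|_2^2+\sum_l\|Y_l^rg\|_2^2$. By \eqref{Wexp},
\[
\|g\circ\gamma_t^{\pm1}-g\|_{L^2(2V)}\lesssim(|t|/r)\|g\|_{(r)}\qquad(|t|\le r).
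\]
Integrating against $\omega(t')|t|^{-k}$ gives
\begin{equation}\label{com}
\big\|V_1(\{T_{\eps,r}g-g\,T_{\eps,r}1\}_{\eps\le r})\big\|_2\lesssim\|g\|_{(r)},
\end{equation}
and the same holds for the transposes.

If the $T_\eps$ are uniformly bounded on $L^2$, then \eqref{w}, \eqref{grad} and \eqref{com} yield
\[
\int\phi(x)^2\langle|T_{\eps,r}1|^2\rangle_{x,r}\,dx\le\|w\,T_{\eps,r}1\|_2^2\lesssim\|\phi\|_2^2 ,
\]
and likewise for $T^*_{\eps,r}1$. The means are continuous in $x$ and $\phi$ is arbitrary, so \eqref{T1} follows.

Suppose next that \eqref{J} holds for $p=2$. For $i\in\mathbb Z$ let $w_i=\min((w-2^i)_+,2^i)$. Then $\sum_i\|w_i\|_{(r)}^2\lesssim\|w\|_{(r)}^2$, and $w_i=2^i$ where $w>2^{i+1}$. By \eqref{J} and \eqref{com},
\[
\int w^2\lambda^2N_\lambda(\{T_\eps1\}_{\eps\le r})\lesssim\sum_i\int(2^i\lambda)^2N_{2^i\lambda}(\{w_iT_{\eps,r}1\}_{\eps\le r})\lesssim\sum_i\|w_i\|_{(r)}^2\lesssim\|\phi\|_2^2 .
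\]
This gives \eqref{T2} for almost every $x$. The jump function of $T_\eps1$ is lower semicontinuous, and by Fatou's lemma so is its mean. Hence \eqref{T2} holds for all $x\in3V$. \qed

\section{Proof of Theorem \ref{comm}}

On $M$, let $L_tg=\int_0^1g\circ\sigma_{st}\,ds$. The testing conditions will follow from the next lemma.

\begin{lemma}\label{test}
Let $F$ be as in Theorem \ref{comm}, let $\Lambda$ be a $D\times k$ matrix function on $M$ with $\|\Lambda\|_\infty\lesssim1$, and put
\[
G_\eps=\int_{\eps<|t|\le1}F(t',(L_t\Lambda)t')\,\frac{dt}{|t|^k}.
\]
Then $G=G'+G''$, where $[G']_2\lesssim\|\Lambda\|_2$ and $\|\sup_\eps|G''_\eps|+V_1(G'')\|_1\lesssim\|\Lambda\|_2^2$.
\end{lemma}

\begin{proof}
Let $\omega$ majorize $F$ and its first two $z$-derivatives on the relevant ball, and let $d\varpi=\omega(t')|t|^{-k}dt$. For $t\in\Sigma_j=\{2^{-j-1}<|t|\le2^{-j}\}$ put $H_t=L_t-\E_j$. Then
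\begin{equation}\label{H}
\int_{\Sigma_j}\|H_tg\|_2^2\,d\varpi\lesssim2^{-\tau|N|}\|g\|_2^2\qquad\text{if }g=\D_{j+N}g .
\end{equation}
For $N>0$ this is Lemma \ref{smooth}, used for each value of $|t|$. For $N\le0$ it follows from \eqref{bd}, since $H_t$ satisfies (A1) and $H_t1=0$. Summing, we get
\begin{equation}\label{sq}
\sum_j\int_{\Sigma_j}\|H_t\Lambda\|_2^2\,d\varpi\lesssim\|\Lambda\|_2^2 .
\end{equation}
For $t\in\Sigma_j$, Taylor's formula gives
\[
F(t',(L_t\Lambda)t')=F(t',(\E_j\Lambda)t')+\nabla_zF(t',(\E_j\Lambda)t')\cdot(H_t\Lambda)t'+O(\omega(t')|H_t\Lambda|^2).
\]
The first term has integral zero on every sphere, by \eqref{canc}. By \eqref{sq}, the third can be put in $G''$. The integrals of the second term over incomplete shells have $1$-variation $\lesssim\int_{\Sigma_j}|H_t\Lambda|\,d\varpi$ in the $j$th shell. These quantities are square summable by \eqref{sq}, so this part can be put in $G'$. We are left with the partial sums of
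\[
g_j=\int_{\Sigma_j}\nabla_zF(t',(\E_j\Lambda)t')\cdot(H_t\Lambda)t'\,\frac{dt}{|t|^k}.
\]

Expand $H_t\Lambda=\sum_NH_t\D_{j+N}\Lambda$. Only the terms with $j+N\ge1$ are nonzero. For such $j,N$ let $i=\min(j,j+N-1)$. For $P\in\cD_i$ let $\Lambda^P=1_P\D_{j+N}\Lambda$, so that $\Lambda^P=\D_{j+N}\Lambda^P$. We freeze the coefficient on $P$ by setting
\[
\phi^P=\int_{\Sigma_j}\nabla_zF(t',\Lambda_Pt')\cdot(H_t\Lambda^P)t'\,\frac{dt}{|t|^k},\qquad g_{j,N}=\sum_{P\in\cD_i}\phi^P .
\]
Then $g_j=\sum_N(g_{j,N}+e_{j,N})$, where $e_{j,N}$ is the error made by freezing. The functions $H_t\Lambda^P$ are supported in $P^*$, so \eqref{H} gives
\[
\|e_{j,N}\|_1\lesssim2^{-\tau|N|}\sum_{P\in\cD_i}\|\E_j\Lambda-\Lambda_P\|_{L^2(P^*)}\|\Lambda^P\|_2 .
\]
For fixed $N$ we have $\sum_j\|\E_j\Lambda-\E_i\Lambda\|_2^2\le(|N|+1)\|\Lambda\|_2^2$. Applying \eqref{bd} to each $\D_l\Lambda$, $l\le i$, also gives $\sum_i\sum_{P\in\cD_i}\|\E_i\Lambda-\Lambda_P\|^2_{L^2(P^*)}\lesssim\|\Lambda\|_2^2$. By the Cauchy--Schwarz inequality, $\sum_{j,N}\|e_{j,N}\|_1\lesssim\|\Lambda\|_2^2$. So the errors can be put in $G''$.

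It now suffices to prove that, for all $N'\in\mathbb Z$,
\begin{equation}\label{mol}
\|\D_{j+N'}g_{j,N}\|_2\lesssim2^{-\tau(|N|+|N'|)}\|\D_{j+N}\Lambda\|_2 .
\end{equation}
Indeed, for fixed $N,N'$ the partial sums in $j$ of $\D_{j+N'}g_{j,N}$ then form a martingale of norm $\lesssim2^{-\tau(|N|+|N'|)}\|\Lambda\|_2$, and \eqref{sum} applies. There are three cases.

If $|N'|\le2|N|+2$, use \eqref{H} and the bounded overlap of the sets $P^*$.

If $N'>2|N|+2$, note that $\phi^P$ is obtained from the entries of $\Lambda^P$ by operators $\int_{\Sigma_j}\Omega(t')H_t\,|t|^{-k}dt$ with $|\Omega|\lesssim\omega$. These satisfy (A2), so $\|\D_{j+N'}\phi^P\|_2\lesssim2^{-\tau N'}\|\Lambda^P\|_2$. Bounded overlap again gives \eqref{mol}.

If $N'<-2|N|-2$, put $l=j+N'$. We may assume $l\ge0$, and then $j\ge|N'|$ and $i-l\ge|N'|/2$. The Jacobians are $1+O(|t|)$, so $|\int\phi^P|\lesssim2^{-j}\|\Lambda^P\|_1$. For $h=\E_lh$, \eqref{bd} now gives
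\[
\Big|\int g_{j,N}h\Big|\le\sum_P\Big(\Big|\int\phi^P(h-h_P)\Big|+\Big|h_P\int\phi^P\Big|\Big)\lesssim(2^{-\tau(i-l)}+2^{-j})\|\D_{j+N}\Lambda\|_2\|h\|_2 .
\]
This proves \eqref{mol}.
\end{proof}

We now prove Theorem \ref{comm}. By mollification and Fatou's lemma we may assume that $b$ is smooth, since only its Lipschitz constant will enter. The difference quotient in $K$ is bounded, and it changes by $\lesssim|x-y|/|t|+1-s$ when $(x,t)$ is replaced by $(y,st)$. So \eqref{K} holds. By Section 4, it is enough to check \eqref{M1} and \eqref{M2} for the lifted kernel \eqref{Kt}, which is
\[
\widetilde K(u,t)=\frac{\tilde\psi(u)}{|t|^k}F\Big(t',\frac{\tilde b(\sigma_tu)-\tilde b(u)}{|t|}\Big).
\]
Here $\tilde\psi=\zeta\cdot\psi\circ\Phi_x$, and $\tilde b$ is $a^{-1}(b\circ\Phi_x-b(x))$ multiplied by the cutoff from the proof of Lemma \ref{lift}. Both functions are Lipschitz for the Riemannian metric, uniformly in $x$.

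Let $\Lambda$ be the matrix with columns $Z_\alpha\tilde b$, $|\alpha|=1$. The form of $\widetilde W$ gives
\[
\frac{\tilde b\circ\sigma_t-\tilde b}{|t|}=(L_t\Lambda)t'+O(|t|).
\]
So $\widetilde T_{\eps,r}1$ equals $\tilde\psi\,(G_\eps-G_r)$ up to a family with supremum and $1$-variation $O(1)$. Since $\sigma_t^{-1}=\sigma_{-t}+O(|t|^2)$, the same is true of $\widetilde T^*_{\eps,r}1$, with $F(-\theta,-z)$ in place of $F(\theta,z)$. That function also satisfies \eqref{canc}.

On a cube $Q\in\cD_i$, $i\ge j_0$, the functions $G_\eps-G_{2^{-i}}$, $\eps\le2^{-i}$, do not change if $\Lambda$ is replaced by $\Lambda1_{Q^*}$. Since $\|\Lambda1_{Q^*}\|_2^2\lesssim|Q|$, Lemma \ref{test} gives \eqref{M1} and \eqref{M2}. \qed

\section{Proof of Theorem \ref{av} and Corollary \ref{cor}}

\noindent\emph{Proof of Theorem \ref{av}.} On $M$, let $\widetilde{\mathcal A}_rf=r^{-k}\int_{|t|<r}(f\circ\sigma_t)\Omega(t')\,dt$, and let $c_\Omega$ be the constant $\widetilde{\mathcal A}_r1$. The operators $A_{j,s}=\widetilde{\mathcal A}_{2^{-j}s}-c_\Omega\E_j$ annihilate constants. They are admissible by Lemma \ref{smooth} with $I=[0,s]$. Lemma \ref{short} applies to them, with
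\[
B_{j,z}g=\int_{\Sp}(g\circ\sigma_{2^{-j}z\theta})|\Omega(\theta)|\,d\theta+2^{jk}\int_{|t|<2^{-j}}(g\circ\sigma_t)|\Omega(t')|\,dt .
\]
As $\{\E_jf\}$ is controlled, so is $\{\widetilde{\mathcal A}_rf\}_{r\le1}$. Integration in $x$, as at the end of Section 4, gives the theorem for $r\le2^{-j_0}a$. On the remaining range of $r$, the $1$-variation is bounded on $L^p$ by Minkowski's inequality. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.} (i) Here $T_{\eps,r}1=\psi\,(c_\eps-c_r)$ and $T^*_{\eps,r}1=\psi\,(c_\eps-c_r)+O(1)$. If $\sup_\lambda\lambda^2N_\lambda(\{c_\eps\})<\infty$, then $c_\eps$ is bounded, and both \eqref{T1} and \eqref{T2} hold. Conversely, \eqref{T2} with $r=a$, at a point where $\psi\ne0$, gives this condition. Now apply Theorem \ref{main}(b).

(ii) The map $\gamma_t(x)=x+tv(x)$ is real analytic. Apply Theorem \ref{comm} with $k=1$, $\theta=\pm1$, scalar $b$, and $F=\theta^{D+1}z^D$ or $F=(\theta+iz)^{-1}$. In both cases $F(-\theta,-z)=-F(\theta,z)$, which gives \eqref{canc}. \qed

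\begin{thebibliography}{99}\small
\bibitem{AS} I. Androulidakis and G. Skandalis, The holonomy groupoid of a singular foliation, J. Reine Angew. Math. 626 (2009).
\bibitem{B1} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, Publ. Math. IH\'ES 69 (1989).
\bibitem{B2} J. Bourgain, A remark on the maximal function associated to an analytic vector field, in Analysis at Urbana I, Cambridge Univ. Press, 1989.
\bibitem{Ca} A. P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. USA 53 (1965).
\bibitem{CJRW} J. Campbell, R. Jones, K. Reinhold and M. Wierdl, Oscillation and variation for the Hilbert transform, Duke Math. J. 105 (2000).
\bibitem{CDHX} Y. Chen, Y. Ding, G. Hong and J. Xiao, Some jump and variational inequalities for the Calder\'on commutators and related operators, arXiv:1709.03127.
\bibitem{CH} Y. Chen and G. Hong, The $L^2$-boundedness of the variational Calder\'on--Zygmund operators, arXiv:2009.04066.
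\bibitem{Ch1} M. Christ, Hilbert transforms along curves I. Nilpotent groups, Ann. of Math. 122 (1985).
\bibitem{Ch2} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, Colloq. Math. 60/61 (1990).
\bibitem{CNSW} M. Christ, A. Nagel, E. M. Stein and S. Wainger, Singular and maximal Radon transforms: analysis and geometry, Ann. of Math. 150 (1999).
\bibitem{DJ} G. David and J.-L. Journ\'e, A boundedness criterion for generalized Calder\'on--Zygmund operators, Ann. of Math. 120 (1984).
\bibitem{G} M. Greenblatt, A $T(1)$ theorem for singular Radon transforms, Math. Ann. 339 (2007).
\bibitem{JKRW} R. Jones, R. Kaufman, J. Rosenblatt and M. Wierdl, Oscillation in ergodic theory, Ergodic Theory Dynam. Systems 18 (1998).
\bibitem{JSW} R. Jones, A. Seeger and J. Wright, Strong variational and jump inequalities in harmonic analysis, Trans. Amer. Math. Soc. 360 (2008).
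\bibitem{LMWW} B. Langowski, M. Mirek, J. Wright and B. Wr\'obel, Duality in harmonic analysis and beyond, arXiv:2610.29803.
\bibitem{Le} D. L\'epingle, La variation d'ordre $p$ des semi-martingales, Z. Wahrsch. Verw. Gebiete 36 (1976).
\bibitem{MT} A. Mas and X. Tolsa, Variation and oscillation for singular integrals with odd kernel on Lipschitz graphs, Proc. London Math. Soc. 105 (2012).
\bibitem{MSZ} M. Mirek, E. M. Stein and P. Zorin-Kranich, A bootstrapping approach to jump inequalities and their applications, Anal. PDE 13 (2020).
\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I, Acta Math. 155 (1985).
\bibitem{PX} G. Pisier and Q. Xu, The strong $p$-variation of martingales and orthogonal series, Probab. Theory Related Fields 77 (1988).
\bibitem{RS} L. Rothschild and E. M. Stein, Hypoelliptic differential operators and nilpotent groups, Acta Math. 137 (1976).
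\bibitem{SS} E. M. Stein and B. Street, Multi-parameter singular Radon transforms II: the $L^p$ theory, Adv. Math. 248 (2013); III: real analytic surfaces, Adv. Math. 229 (2012).
\bibitem{St} B. Street, Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius, Rev. Mat. Iberoam. 27 (2011).
\bibitem{TW} T. Tao and J. Wright, $L^p$ improving bounds for averages along curves, J. Amer. Math. Soc. 16 (2003).
\bibitem{ZK} P. Zorin-Kranich, Variational truncations of singular integrals on spaces of homogeneous type, arXiv:2009.04541.
\end{thebibliography}

\end{document}
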